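\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}[Theorem]{Assumption}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Lc{\mathcal{L}}
\def\Wc{\mathcal{W}}
\def\Fb{\overline F}
\def\1{\mathbf{1}}

\title{Branching diffusion representation of semilinear PDEs:
a proof by reduction to a linear equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simple proof of the theorem of Henry-Labord\`ere, Oudjane, Tan,
Touzi and Warin which solves a parabolic PDE, with a nonlinearity polynomial
in $(u,Du)$, by a marked branching diffusion. One conditioning on the initial
particle reduces the theorem to a statement on a linear equation with a Borel
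source term. The proof needs neither the continuity of the branching
functional in its starting point nor a lemma on differentiation at a random
time. It gives the full theorem, and shows that the coefficients of the
nonlinearity and the lifetime density need only be measurable.
\end{abstract}

\section{Introduction}

This note is about the probabilistic solution of the semilinear equation
\[
 \partial_tu+\Lc u+f(\cdot,u,Du)=0
 \quad\mbox{on }[0,T)\times\R^d,\qquad u(T,\cdot)=g,
\]
where $\Lc$ generates a diffusion and $f$ is polynomial in $(u,Du)$.
Henry-Labord\`ere, Oudjane, Tan, Touzi and Warin \cite{HOTTW} associate with
it two functionals of a marked branching diffusion, which estimate $u$ and
$Du$. Their main result \cite[Theorem 3.5]{HOTTW} says that if both are
locally uniformly integrable, then the mean of the first is a continuous
viscosity solution with a continuous gradient. Our aim is to prove this with
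fewer ingredients.

Branching representations go back to Skorokhod \cite{Skorokhod}, Watanabe
\cite{Watanabe} and McKean \cite{McKean}. Gradient terms are handled in
\cite{HOTTW} by attaching to marked particles a differentiation weight, as in
Fourni\'e et al.\ \cite{FLLLT}. The proof there has three stages. The two
means are first shown to be continuous, using the continuity of the
functionals in the starting point. This property involves every particle of
the tree. The gradient is then identified by a differentiation lemma for
continuous functions of a diffusion at a random time, quoted from
\cite[Lemma A.3]{HTT}. The Feynman--Kac equation and the viscosity property
come last.

Agarwal \& Claisse \cite{AC} adapt the method to elliptic equations. Penent
\& Privault \cite{PP} obtain integral solutions for subordinated Brownian
motions, assuming that the supremum in $x$ of the functionals is integrable.
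They too use continuity of the means before differentiating. For Lipschitz
nonlinearities, the integral system satisfied by $(u,Du)$ is studied by
Hutzenthaler \& Pohl \cite{HP} and Neufeld \& Wu \cite{NW}.

We start from the Feynman--Kac equation, which requires no regularity at all.
To see the idea, take the Burgers equation, with $\Lc=\frac12\partial_{xx}$
and $f(y,z)=yz$. Put $X_s=x+W_s-W_t$ and $H_s=(W_s-W_t)/(s-t)$, and call $u$
and $v$ the means of the two functionals. The two subtrees born at the first
branching are conditionally independent, so
\[
 (u,v)(t,x)=\E\big[g(X_T)(1,H_T)\big]
 +\int_t^T\E\big[h(s,X_s)(1,H_s)\big]ds,\qquad h:=uv.
\]
Now regard $h$ as a given Borel function and forget the tree. For each fixed
$s$, the heat kernel smooths $h(s,\cdot)$, and the second component of the
integrand is the derivative of the first. Uniform integrability carries the
continuity through the time integral. Fubini's theorem does the same for the
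derivative, once this is written as an identity for increments. Thus the first
stage of \cite{HOTTW} is replaced by a few lines on a single diffusion at a
fixed time, and the quoted lemma by the fundamental theorem of calculus.

Conditioning at the first branching is classical and occurs in
\cite{HOTTW,AC,PP}, and our verification of the viscosity property is the
usual one. The closest precedent for the order of our argument is
\cite[Section 3.2.1]{AC}. There, for a uniformly elliptic equation without
gradient nonlinearity, the continuity of a bounded $u$ is read from its
integral equation by means of Green function estimates. We treat the gradient
as well, allow an unbounded source, and use no kernel estimate.

Section \ref{sec:tree} describes the equation and the particle system. Section
\ref{sec:main} contains the theorem and its complete proof. Section
\ref{sec:further} compares the statement with that of \cite{HOTTW}.

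\section{The PDE and its branching diffusion}\label{sec:tree}

\subsection{The semilinear equation}

Let $Q:=[0,T)\times\R^d$ and $\overline Q:=[0,T]\times\R^d$. The coefficients
$\mu:\overline Q\to\R^d$ and $\sigma:\overline Q\to\R^{d\times d}$ are
bounded, continuous and Lipschitz in $x$, and
$\Lc:=\mu\cdot D+\frac12{\rm Tr}(\sigma\sigma^\top D^2)$. Given $m\ge0$, a set
$L\subset\N^{m+1}$ and Borel functions $c_\ell:\overline Q\to\R$,
$b_i:\overline Q\to\R^d$, put
\[
 f:=\sum_{\ell\in L}f_\ell,\qquad
 f_\ell(t,x,y,z):=c_\ell(t,x)\,y^{\ell_0}
 \prod_{i=1}^m\big(b_i(t,x)\cdot z\big)^{\ell_i}.
\]
The set $L$ may be infinite. At points where the series does not converge
absolutely, if any, $f$ may be given arbitrary real Borel values. For a
bounded continuous $g$, we consider
\begin{equation}\label{eq:PDE}
 \partial_tu+\Lc u+f(\cdot,u,Du)=0\quad\mbox{on }Q,\qquad u(T,\cdot)=g.
\end{equation}
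A function $u\in C(\overline Q)$ with $u(T,\cdot)=g$ is a viscosity solution
if, for every $\varphi\in C^{1,2}$,
\[
 (\partial_t+\Lc)\varphi+f^*(\cdot,u,D\varphi)\ge0
 \qquad\big(\mbox{resp. }
 (\partial_t+\Lc)\varphi+f_*(\cdot,u,D\varphi)\le0\big)
\]
at each local maximum (resp.\ minimum) of $u-\varphi$ in $Q$. As usual, $f^*$
and $f_*$ are the upper and lower semicontinuous envelopes. Both equal $f$
when $f$ is continuous.

For a $d$-dimensional Brownian motion $W$, let $X^{t,x}$ solve
\begin{equation}\label{eq:SDE}
 dX_s=\mu(s,X_s)\,ds+\sigma(s,X_s)\,dW_s,\quad s\in[t,T],\qquad X_t=x,
\end{equation}
and write $P_{t,s}\phi(x):=\E[\phi(X^{t,x}_s)]$. We use the standard facts
that $X$ is Markov, has a jointly measurable version, and that $X^{t,x}_s$ is
continuous in probability in $(t,x)\in[0,s]\times\R^d$; see \cite{Kunita}.

\subsection{The marked particle system}

Let $\tau>0$ have density $\rho$ and tail $\Fb(r):=\P[\tau\ge r]$. Let $I$
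have law $(p_\ell)_{\ell\in L}$, and write $|I|:=I_0+\dots+I_m$. We take
$\tau,I,W$ independent. Each potential particle $k$ carries its own
independent copy $(\tau^k,I^k,W^k)$ of this triple. The initial particle
carries $(\tau,I,W)$ itself, has mark $0$, and is born at $(t,x)\in Q$.

A particle $k$ born at $(T_{k-},x_{k-})$ follows \eqref{eq:SDE}, driven by
$W^k$, until $T_k:=(T_{k-}+\tau^k)\wedge T$. Call $x_k$ its position at that
time. If $T_k<T$, it is replaced by $|I^k|$ children born at $(T_k,x_k)$, of
which $I^k_i$ have mark $i$. We denote by $\theta_k$ the mark of $k$, and by
\[
 S:=(t+\tau)\wedge T
\]
the final time of the initial particle.

If $\E|I|<\infty$, the tree is a.s.\ finite. Indeed, with $\tau_j$ independent
copies of $\tau$, generation $n+1$ has mean size
\[
 (\E|I|)^n\,\P[\tau_1+\dots+\tau_n<T-t]
 \le e^{\lambda T}\big(\E|I|\;\E[e^{-\lambda\tau}]\big)^n,
\]
which is summable for large $\lambda$.

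\section{The representation theorem}\label{sec:main}

\subsection{Assumptions and estimators}

\begin{Assumption}\label{ass:tree}
We have $p_\ell>0$ for all $\ell\in L$, $\E|I|<\infty$, $\rho>0$ on $(0,T]$,
and $\Fb(T)>0$.
\end{Assumption}

\begin{Assumption}\label{ass:weight}
There are integrable $\R^d$-valued weights $H^{t,x}_s$, $0\le t<s\le T$, given
by a measurable functional of $(t,s,x,(W_r-W_t)_{r\in[t,s]})$ and continuous
in probability in $(t,x)$ for each $s$, such that for all bounded Borel $\phi$
the function $P_{t,s}\phi$ is differentiable and
\[
 DP_{t,s}\phi(x)=\E\big[\phi(X^{t,x}_s)H^{t,x}_s\big].
\]
\end{Assumption}

The choice $\phi=1$ shows that $\E[H^{t,x}_s]=0$. Let $H_k$ be the weight
$H^{T_{k-},x_{k-}}_{T_k}$ computed from $W^k$. Put $\Wc_k:=1$ if $\theta_k=0$,
and $\Wc_k:=b_{\theta_k}(T_{k-},x_{k-})\cdot H_k$ otherwise. The two
estimators of \cite{HOTTW} are
\begin{align}
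 \psi^{t,x}&:=\prod_{k:\,T_k=T}
 \frac{g(x_k)-g(x_{k-})\1_{\{\theta_k\ne0\}}}{\Fb(T-T_{k-})}\,\Wc_k
 \prod_{k:\,T_k<T}\frac{c_{I^k}(T_k,x_k)}{p_{I^k}\,\rho(\tau^k)}\,\Wc_k,
 \label{eq:psi}\\
 \zeta^{t,x}&:=\Big(\psi^{t,x}-\frac{g(x)}{\Fb(T-t)}\1_{\{S=T\}}\Big)
 H^{t,x}_S.\label{eq:zeta}
\end{align}
The bracket in \eqref{eq:zeta} is called $\tilde\psi^{t,x}$ there. At the
terminal time, $\psi^{T,x}:=g(x)$.

A family indexed by $Q$ is called \emph{locally uniformly integrable} if it is
uniformly integrable over each bounded subset of $Q$. By compactness, this
holds as soon as it is uniformly integrable near each point of $\overline Q$,
which is the formulation in \cite{HOTTW}.

\subsection{The linear equation with a Borel source}

No branching is involved in this subsection. We first observe that Assumption
\ref{ass:weight} contains the strong Feller property, and combine this with a
familiar approximation argument.

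\begin{Lemma}\label{lem:Borel}
Under Assumption \ref{ass:weight}, for any Borel $\phi:\R^d\to\R$ and
$s\in(0,T]$, the map $(t,x)\mapsto\phi(X^{t,x}_s)$ is continuous in
probability on $[0,s)\times\R^d$.
\end{Lemma}

\begin{proof}
Replacing $\phi$ by $\arctan\phi$, we may take $\phi$ bounded. For $t<r<s$ we
have $P_{t,s}\phi(x)=\E[(P_{r,s}\phi)(X^{t,x}_r)]$, where $P_{r,s}\phi$ is
bounded and differentiable. So $P_{t,s}\phi(x)$ is continuous in $(t,x)$.
Apply this to $|\phi-\chi|$, with $\chi$ bounded and continuous. Since
$\chi(X^{t,x}_s)$ is continuous in $L^1$, we get
\[
 \limsup_{(t',x')\to(t,x)}\E\big|\phi(X^{t',x'}_s)-\phi(X^{t,x}_s)\big|
 \le2\,\E\big[|\phi-\chi|(X^{t,x}_s)\big].
\]
Such functions $\chi$ are dense in $L^1$ of the law of $X^{t,x}_s$, so the
left side is zero.
\end{proof}

Let $\nu(ds):=ds+\delta_T(ds)$ on $[0,T]$. Given a Borel function $h:Q\to\R$
and $(t,x)\in Q$, define the $\R\times\R^d$-valued process
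\begin{equation}\label{eq:Phi}
 \Phi^{t,x}_s:=\begin{cases}
 0,&s\le t,\\
 h(s,X^{t,x}_s)\,(1,H^{t,x}_s),&t<s<T,\\
 \big(g(X^{t,x}_T),\,(g(X^{t,x}_T)-g(x))H^{t,x}_T\big),&s=T.
 \end{cases}
\end{equation}

\begin{Proposition}\label{prop:linear}
Let Assumption \ref{ass:weight} hold, and let $(\Phi^{t,x})$ be locally
uniformly integrable under $\nu\otimes\P$. Set $u(T,\cdot):=g$ and
\begin{equation}\label{eq:FK}
 (u,v)(t,x):=\int\E[\Phi^{t,x}_s]\,\nu(ds),\qquad(t,x)\in Q.
\end{equation}
Then $u$ is continuous on $\overline Q$, $v$ is continuous and equal to $Du$
on $Q$, and $u$ is a viscosity solution of $\partial_tu+\Lc u+h=0$.
\end{Proposition}

\begin{proof}
(i) \emph{Continuity.} Let $(t_n,x_n)\in Q$ tend to $(t,x)$. If $t<T$, Lemma
\ref{lem:Borel} and Assumption \ref{ass:weight} give
$\Phi^{t_n,x_n}_s\to\Phi^{t,x}_s$ in probability for each $s\ne t$. The
convergence therefore holds in $\nu\otimes\P$-measure, and in
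$L^1(\nu\otimes\P)$ by uniform integrability. So $(u,v)$ is continuous on $Q$.
If $t=T$, the integral over $(t_n,T)$ tends to $0$ by uniform integrability,
and $P_{t_n,T}\,g(x_n)\to g(x)$. So $u$ is continuous on $\overline Q$.

\medskip\noindent
(ii) \emph{Gradient.} Recall that an everywhere differentiable function on
$[0,1]$ whose derivative is integrable is an indefinite integral of that
derivative \cite[Theorem 7.21]{Rudin}. Fix $(t,x)\in Q$ and $e\in\R^d$, and
put $x_\lambda:=x+\lambda e$ and
$\Gamma_s(\lambda):=\E|\Phi^{t,x_\lambda}_s|$. Then
$\int\Gamma_s(\lambda)\nu(ds)$ is bounded in $\lambda\in[0,1]$. Hence, for
$\nu$-a.e.\ $s\in(t,T]$, the function $\Gamma_s$ is integrable on $[0,1]$ and
finite at both endpoints. For such $s$,
\begin{equation}\label{eq:incr}
 P_{t,s}\phi(x+e)-P_{t,s}\phi(x)
 =\int_0^1e\cdot\E\big[\phi(X^{t,x_\lambda}_s)H^{t,x_\lambda}_s\big]d\lambda
\end{equation}
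holds with $\phi=h(s,\cdot)\1_{\{|h(s,\cdot)|\le n\}}$ if $s<T$, and with
$\phi=g$ if $s=T$. Indeed, the integrand is the derivative of
$\lambda\mapsto P_{t,s}\phi(x_\lambda)$, and its modulus is at most
$|e|\,\Gamma_s(\lambda)$. For $s=T$ this uses that the weight has mean zero,
so that subtracting $g(x_\lambda)$ from $\phi$ changes nothing. For $s<T$,
dominated convergence extends \eqref{eq:incr} to $\phi=h(s,\cdot)$.
Integrating against $\nu$, we obtain from Fubini's theorem
\[
 u(t,x+e)-u(t,x)=\int_0^1e\cdot v(t,x+\lambda e)\,d\lambda.
\]
As $v$ is continuous, $Du=v$.

\medskip\noindent
(iii) \emph{Viscosity property.} Fix $(t,x)\in Q$ and write $X=X^{t,x}$. By
\eqref{eq:FK} and the Markov property, $u(r,X_r)+\int_t^rh(s,X_s)ds$ is the
conditional expectation at time $r$ of the integrable variable
$g(X_T)+\int_t^Th(s,X_s)ds$. It is thus a martingale, continuous by (i).

Let $u-\varphi$ have a local maximum at $(t,x)$, which we may take to be $0$,
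and suppose that $(\partial_t+\Lc)\varphi+h^*<0$ at $(t,x)$. For some
$\delta\in(0,T-t)$, we have $u\le\varphi$ and $(\partial_t+\Lc)\varphi+h<0$ on
$[t,t+\delta]\times\{y:|y-x|\le\delta\}$. Let
$\eta:=(t+\delta)\wedge\inf\{s\ge t:|X_s-x|\ge\delta\}$, so that $\eta>t$.
Optional stopping and It\^o's formula give the contradiction
\[
 0\le\E\big[(\varphi-u)(\eta,X_\eta)\big]
 =\E\int_t^\eta\big((\partial_t+\Lc)\varphi+h\big)(s,X_s)\,ds<0.
\]
For a local minimum, apply the same argument to $(-u,-\varphi,-h)$.
\end{proof}

\subsection{The semilinear equation}

\begin{Theorem}[{\cite[Theorem 3.5]{HOTTW}}]\label{thm:main}
Under Assumptions \ref{ass:tree} and \ref{ass:weight}, let $(\psi^{t,x})$ and
$(\zeta^{t,x})$ be locally uniformly integrable. Then $u(t,x):=\E[\psi^{t,x}]$
belongs to $C(\overline Q)$ and solves \eqref{eq:PDE} in the viscosity sense.
Its gradient exists and is continuous on $Q$, where $Du(t,x)=\E[\zeta^{t,x}]$.
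\end{Theorem}

\begin{proof}
Put $Z^{t,x}:=(\psi^{t,x},\zeta^{t,x})$ and $(u,v)(t,x):=\E[Z^{t,x}]$. These
means are finite, and they are Borel because $Z$ is jointly measurable in
$(t,x,\omega)$. Define $\Phi$ by \eqref{eq:Phi} with the Borel source
\[
 h:=f(\cdot,u,v).
\]
We check that Proposition \ref{prop:linear} applies, omitting the superscripts
$(t,x)$.

\medskip\noindent
(i) On $\{S=T\}$ we have $Z=\Phi_T/\Fb(T-t)$. On $\{S<T\}$,
\[
 Z=\frac{c_I(S,X_S)}{p_I\,\rho(\tau)}\;\xi_1\cdots\xi_{|I|}\;(1,H_S),
\]
where $\xi_j$ collects the factors of \eqref{eq:psi} belonging to the $j$-th
child of the initial particle and to its descendants. Given $(\tau,I,W)$, the
$\xi_j$ are independent. With $(s,y)=(S,X_S)$, the conditional law of $\xi_j$
is that of $\psi^{s,y}$ if the child has mark $0$, and that of
$b_i(s,y)\cdot\zeta^{s,y}$ if it has mark $i\ge1$. Hence, on $\{S<T\}$,
\[
 \E[Z\,|\,\tau,I,W]=\frac{f_I(\cdot,u,v)(S,X_S)}{p_I\,\rho(\tau)}\,(1,H_S).
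\]
Now average over $I$. The sum converges absolutely a.s., since $Z$ is
integrable, and we find
\begin{equation}\label{eq:key}
 \E[Z\,|\,\tau,W]=\frac{\Phi_S}{\rho_t(S)},\qquad
 \rho_t(s):=\rho(s-t)\1_{\{s<T\}}+\Fb(T-t)\1_{\{s=T\}}.
\end{equation}

\medskip\noindent
(ii) The time $S$ is independent of $W$, and has the positive density $\rho_t$
with respect to $\nu$ on $(t,T]$. For $K\ge M>0$, \eqref{eq:key} and Jensen's
inequality therefore yield
\begin{align*}
 \int\E\big[(|\Phi_s|-K)^+\big]\nu(ds)
 &=\E\Big[\frac{(|\Phi_S|-K)^+}{\rho_t(S)}\Big]
 \le\E\Big[\Big(|Z|-\frac K{\rho_t(S)}\Big)^+\Big]\\
 &\le\E\big[(|Z|-M)^+\big]+M\,\P\big[\rho(\tau)>K/M\big].
\end{align*}
Take the supremum over a bounded set of $(t,x)$, and let $K\to\infty$ and then
$M\to\infty$. This shows that $(\Phi^{t,x})$ is locally uniformly integrable.
Taking expectations in \eqref{eq:key} shows that $(u,v)$ is the pair
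\eqref{eq:FK}.

Proposition \ref{prop:linear} now gives the stated regularity, the identity
$Du=v$, and the viscosity inequalities with $h^*$ and $h_*$. Since $(u,v)$ is
continuous, $h^*\le f^*(\cdot,u,v)$ and $h_*\ge f_*(\cdot,u,v)$. Finally,
$v=D\varphi$ at any local extremum of $u-\varphi$ in $Q$. So $u$ is a
viscosity solution of \eqref{eq:PDE}.
\end{proof}

\section{Further remarks}\label{sec:further}

\paragraph{On the assumptions}
In addition to our hypotheses, \cite{HOTTW} requires $c_\ell$ and $b_i$ to be
bounded and continuous, $\rho$ to be continuous on $[0,T]$, $g$ to be
Lipschitz, and the weight to be continuous rather than continuous in
probability. So Theorem \ref{thm:main} contains the original theorem. It also
covers the Gamma densities used in the simulations of \cite{HOTTW}, which are
unbounded at $0$. Moment estimates for checking the uniform integrability,
such as \cite[Theorem 3.12]{HOTTW}, are a separate matter and are not
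revisited here.

\paragraph{On the continuity of the tree}
Proving that $\psi^{t,x}$ itself is continuous means following a perturbation
of $(t,x)$ through all generations; see \cite[Section 3.2.2]{AC} for an
elliptic argument of this kind. A change of $t$ also shifts the final time $s$
of the weights, whereas their continuity is assumed only for fixed $s$.
Neither point arises above, because in \eqref{eq:FK} the time $s$ is a
variable of integration and the descendants enter only through $h$.

\paragraph{On the gradient at the terminal time}
The assertion on $Du$, here as in \cite{HOTTW}, must be read for $t<T$. For
example, take a one-dimensional Brownian motion, all $c_\ell=0$, and
$g(x)=|x|\wedge1$. Then $\psi^{t,x}$ is bounded and
$|\zeta^{t,x}|\le(W_T-W_t)^2/((T-t)\Fb(T))$. The hypotheses hold, but
$u(T,\cdot)=g$ is not differentiable.

For Lipschitz $g$, the necessary condition $g\in C^1$ is also sufficient for
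$Du$ to be continuous on $\overline Q$. Indeed, by \eqref{eq:FK} and uniform
integrability, $Du(t,\cdot)-DP_{t,T}\,g\to0$ locally uniformly as
$t\uparrow T$. The standard estimate
$\E|X^{t,x+e}_T-X^{t,x}_T-e|\le C|e|\sqrt{T-t}$, applied to difference
quotients, gives
\[
 \big|DP_{t,T}\,g(x)-\E[Dg(X^{t,x}_T)]\big|\le C\|Dg\|_\infty\sqrt{T-t}.
\]
Hence $Du(t,x)\to Dg(x_0)$ as $(t,x)\to(T,x_0)$.

\end{document}
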